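\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def \Xt {\widetilde{X}}
\def \Yt {\widetilde{Y}}
\def \SS {\mathbb{S}}
\def \TT {\mathbb{T}}

\begin{document}

\title{A Pairing Proof of the Doppler Resilience of Prouhet-Thue-Morse Pulse Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pezeshki, Calderbank, Moran, and Howard that a train of $2^{M+1}$ Golay complementary waveforms, coordinated by the Prouhet-Thue-Morse sequence, is free of range sidelobes up to order $M$ in Doppler. The $m$th Taylor coefficient of the composite ambiguity function counts the autocorrelation of the $n$th pulse $n^m$ times. We show that these copies split, with nothing left over, into the Golay pairs that the theorem assumes. The splitting follows one rule: expand $n^m$ in the binary digits of $n$, and in each term flip the lowest digit that does not occur. The proof needs neither Prouhet's theorem nor a generating function, and it never compares one autocorrelation with another. The same splitting proves the companion theorem for radar polarimetry.
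\end{abstract}

\section{Introduction}

The range sidelobes of two Golay complementary sequences \cite{Golay} cancel when their matched filter outputs are added. A moving target rotates the phase from one pulse to the next and spoils the cancellation. Pezeshki, Calderbank, Moran, and Howard \cite{PCMH} showed that the cancellation can be restored, to any prescribed order in Doppler, by coordinating the pulses with the Prouhet-Thue-Morse (PTM) sequence. This is their Theorem~2. Their Theorem~3 treats the cross terms that arise in a radar with two polarizations.

The construction has been extended to other Doppler intervals by Suvorova \textit{et al.} \cite{Suvorova} and Chi \textit{et al.} \cite{Chi}, to larger complementary sets by Nguyen and Coxson \cite{NC}, and to weighted receivers by Dang \textit{et al.} \cite{Dang} and Antonik \textit{et al.} \cite{Antonik}.

The proofs of the original theorem that we know of all have two stages. The first stage chains the complementarity relations together to show that the autocorrelation of a pulse depends only on its PTM symbol \cite[Lemmas 1 and 2]{PCMH}. Later treatments build this into the signal model by repeating a fixed set of waveforms. The second stage factors the waveforms out of the sidelobes and shows that what remains has a high-order null. For this one either quotes Prouhet's theorem on equal sums of like powers \cite{Prouhet,AS}, as in \cite{PCMH,Dang}, or uses the product formula
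\begin{equation}\label{eq:product}
\sum_{n=0}^{2^{M+1}-1}(-1)^{s_n}e^{jn\theta}=\prod_{i=0}^{M}\bigl(1-e^{j2^i\theta}\bigr)
\end{equation}
for the PTM sequence $(s_n)$ and differentiates at $\theta=0$ (see \cite{NC,Nguyen}). The route through \eqref{eq:product} is the shortest complete one known to us. Prouhet's theorem itself was proved with generating functions by Lehmer \cite{Lehmer}, with the multinomial theorem by Wright \cite{Wright}, and with difference operators by Roberts \cite{Roberts}.

In this paper, we replace both stages by a single pairing. We show that each low-order Taylor coefficient of the ambiguity function is a plain sum of the Golay pairs named in the hypothesis, and is therefore free of sidelobes. The whole argument is Lemma~1, which uses only the distributive law and the fact that $M$ entries cannot fill $M+1$ positions.

Two ingredients come from earlier work. Expanding a power in digits and exploiting a digit that is absent from each term is the idea of Wright's proof \cite{Wright}. Grouping the pulses into Golay pairs is how the cases of four and eight pulses are worked by hand in \cite{PCMH}, although the general proof there proceeds differently. What we add is the choice of the \emph{lowest} absent digit. With this choice every pair that appears is already known to be complementary, so there is nothing to chain together and nothing to factor out.

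\section{Golay Complementary Sequences}

A unimodular sequence of length $L$ has entries of modulus one at $L$ consecutive indices and is zero elsewhere. For such a sequence $x$, let $X(z)=\sum_l x[l]z^{-l}$, and let $\Xt(z)=X^\ast(1/z^\ast)$ be the transform of $\widetilde{x}[l]=x^\ast[-l]$. We write $\|X(z)\|^2=X(z)\Xt(z)$. The coefficient of $z^{-l}$ in $\|X(z)\|^2$ is the autocorrelation of $x$ at delay $l$.

\textbf{Definition 1:} Unimodular sequences $x$ and $y$ of length $L$ form a \emph{Golay pair} if
\begin{equation}\label{eq:golay}
\|X(z)\|^2+\|Y(z)\|^2=2L.
\end{equation}

We adopt the radar model of \cite{PCMH}. Unimodular sequences $x_0,\ldots,x_{N-1}$ of length $L$ are sent in successive pulse intervals, and the target advances the phase by $\theta$ per interval. The composite ambiguity function then has the $z$-transform
\begin{equation}\label{eq:G}
G(z,\theta)=\sum_{n=0}^{N-1}e^{jn\theta}\|X_n(z)\|^2=\sum_{m=0}^{\infty}C_m(z)\frac{(j\theta)^m}{m!},
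\end{equation}
where, with $0^0=1$,
\begin{equation}\label{eq:C}
C_m(z)=\sum_{n=0}^{N-1}n^m\|X_n(z)\|^2.
\end{equation}
These are the coefficients $C_m(z)$ of \cite{PCMH}, where the factors $j^m/m!$ are suppressed. The range sidelobes vanish to order $M$ in Doppler precisely when $C_0(z),\ldots,C_M(z)$ are constants.

\section{Doppler Resilience of a Single Channel}\label{sc:single}

We read \eqref{eq:C} as a sum over a collection that holds $n^m$ copies of pulse $n$, and we try to split this collection into Golay pairs. Two small cases show the pattern. The proof in Section~\ref{sc:general} does not depend on them.

\subsection{Splitting $C_1(z)$ into Golay Pairs}

For $N=4$ and $m=1$ the collection is $1,2,2,3,3,3$. Write $n=n_0+2n_1$ in binary. The digit $n_0$ contributes the set $\{1,3\}$ once, and the digit $n_1$ contributes the set $\{2,3\}$ twice. Hence
\begin{equation}
C_1(z)=\bigl(\|X_1(z)\|^2+\|X_3(z)\|^2\bigr)+2\bigl(\|X_2(z)\|^2+\|X_3(z)\|^2\bigr),
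\end{equation}
which equals $6L$ if $(x_1,x_3)$ and $(x_2,x_3)$ are Golay pairs.

\subsection{Splitting $C_2(z)$ into Golay Pairs}

For $N=8$ and $m=2$ we square $n=n_0+2n_1+4n_2$. Each of the six resulting terms is nonzero on a set of indices, and we pair off that set by flipping the lowest digit absent from the term:
\begin{equation*}
\begin{array}{c|c|c|c}
\text{term of } n^2 & \text{nonzero for} & \text{digit flipped} & \text{pairs}\\ \hline
n_0 & 1,3,5,7 & n_1 & \{1,3\},\ \{5,7\}\\
4n_1 & 2,3,6,7 & n_0 & \{2,3\},\ \{6,7\}\\
16n_2 & 4,5,6,7 & n_0 & \{4,5\},\ \{6,7\}\\
4n_0n_1 & 3,7 & n_2 & \{3,7\}\\
8n_0n_2 & 5,7 & n_1 & \{5,7\}\\
16n_1n_2 & 6,7 & n_0 & \{6,7\}
\end{array}
\end{equation*}
Counted with their weights there are $70$ pairs, so $C_2(z)=140L$ if all of them index Golay pairs. Besides pairs of the form $\{2k,2k+1\}$, only $\{1,3\}$, $\{5,7\}$, and $\{3,7\}$ occur. These are the three extra conditions found in \cite{PCMH}.

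\subsection{Splitting $C_1(z)$ Through $C_M(z)$ into Golay Pairs}\label{sc:general}

From now on $N=2^{M+1}$ and $\SS=\{0,1,\ldots,N-1\}$.

\textbf{Definition 2:} The PTM sequence is given by $s_0=0$, $s_{2k}=s_k$, and $s_{2k+1}=1-s_k$. In other words, $s_n$ is the parity of the number of ones in the binary expansion of $n$, so flipping any one digit of $n$ changes $s_n$.

\textbf{Definition 3:} A pair $\{p,q\}\subset\SS$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\{p,q\}=\{2k,2k+1\}$ for some $k$, or
\item[(b)] $p$ and $q$ are odd and $s_p\neq s_q$.
\end{enumerate}

The hypothesis of \cite[Theorem 2]{PCMH} is exactly that $(x_p,x_q)$ is a Golay pair for every admissible $\{p,q\}$.

\textbf{Lemma 1.} Let $0\le m\le M$. A collection holding $n^m$ copies of each $n\in\SS$ can be split into admissible pairs.

\textit{Proof:} Write $n=n_0+2n_1+\cdots+2^Mn_M$ in binary and multiply out:
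\begin{equation}\label{eq:expand}
n^m=\sum_{i_1,\ldots,i_m=0}^{M}2^{i_1+\cdots+i_m}\,n_{i_1}\cdots n_{i_m}.
\end{equation}
Thus the collection consists, for each list $i_1,\ldots,i_m$, of $2^{i_1+\cdots+i_m}$ copies of the set
\begin{equation}
\TT=\{n\in\SS \mid n_{i_1}=\cdots=n_{i_m}=1\}.
\end{equation}
Since $m\le M$, one of the positions $0,\ldots,M$ is absent from the list. Let $i$ be the lowest such position. Flipping digit $i$ splits $\TT$ into pairs. If $i=0$, these are of type (a). If $i>0$, then $0$ is in the list, so all members of $\TT$ are odd and the pairs are of type (b). $\square$

The main theorem follows at once.

\textbf{Theorem 1} (\cite[Theorem 2]{PCMH})\textbf{.} Suppose that $(x_0,x_1),\ldots,(x_{N-2},x_{N-1})$ are Golay pairs, and that so is $(x_p,x_q)$ whenever $p$ and $q$ are odd and $s_p\neq s_q$. Then
\begin{equation}
C_m(z)=L\sum_{n=0}^{N-1}n^m \qquad\text{for } 0\le m\le M.
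\end{equation}
In particular, $C_1(z),\ldots,C_M(z)$ vanish at all nonzero delays.

\textit{Proof:} $C_m(z)$ is the sum of $\|X_n(z)\|^2$ over the collection in Lemma~1. The collection splits into $\frac12\sum_n n^m$ admissible pairs, and each contributes $2L$. $\square$

\textit{Remark 1:} The choice of the lowest absent digit is what removes the first stage of the earlier proofs. For $N=8$ and the term $4n_1$, flipping $n_2$ instead would produce the pair $\{2,6\}$. The hypothesis says nothing directly about this pair, and its complementarity would have to be derived from a chain of other pairs. As for the second stage, Prouhet's theorem is a consequence of Lemma~1 and not an input to it. Every admissible pair has one member with $s_n=0$ and one with $s_n=1$, so the two classes have equal sums of $m$th powers.

\textit{Remark 2:} The pairing also shows where the cancellation stops. For $m=M+1$, the only lists in \eqref{eq:expand} with no absent position are the $(M+1)!$ orderings of $0,\ldots,M$. Each of them has weight $2^{M(M+1)/2}$ and gives $\TT=\{N-1\}$. Under the hypothesis of Theorem~1, therefore,
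\begin{equation}\label{eq:sharp}
C_{M+1}(z)=\text{constant}+(M+1)!\,2^{M(M+1)/2}\,\|X_{N-1}(z)\|^2 .
\end{equation}
The autocorrelation of $x_{N-1}$ has modulus one at delay $L-1$, so for $L\ge2$ the order $M$ is exact. This can also be read off from \eqref{eq:product}.

\section{Doppler Resilience of a Fully Polarimetric System}\label{sc:pol}

In the polarimetric scheme of \cite{PCMH}, the Golay pair $(x_{2k},x_{2k+1})$ occupies pulse intervals $2k$ and $2k+1$ as the Alamouti block
\begin{equation}
\begin{pmatrix} X_{2k}(z) & -\Xt_{2k+1}(z)\\ X_{2k+1}(z) & \Xt_{2k}(z)\end{pmatrix},
\end{equation}
with one row for each polarization. Put
\begin{equation}
A_{2k}(z)=X_{2k}(z)\Xt_{2k+1}(z),\qquad A_{2k+1}(z)=-A_{2k}(z).
\end{equation}
Multiplying each column by its matched filter and adding gives the matrix-valued ambiguity function
\begin{equation}\label{eq:Gmat}
\mathbf{G}(z,\theta)=\sum_{n=0}^{N-1}e^{jn\theta}
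\begin{pmatrix}\|X_n(z)\|^2 & A_n(z)\\ \widetilde{A}_n(z) & 2L-\|X_n(z)\|^2\end{pmatrix}.
\end{equation}
Theorem~1 controls the diagonal. In the upper right entry, the coefficient of $(j\theta)^m/m!$ is
\begin{equation}
B_m(z)=\sum_{n=0}^{N-1}n^mA_n(z)=\sum_{k=0}^{N/2-1}\bigl((2k)^m-(2k+1)^m\bigr)X_{2k}(z)\Xt_{2k+1}(z),
\end{equation}
and in the lower left entry it is $\widetilde{B}_m(z)$.

\textbf{Theorem 2} (\cite[Theorem 3]{PCMH})\textbf{.} Suppose that
\begin{equation}\label{eq:cross}
X_{2k}(z)\Xt_{2k+1}(z)=(-1)^{s_k}X_0(z)\Xt_1(z)\qquad\text{for } 0\le k<N/2 .
\end{equation}
Then $B_m(z)=0$ for $0\le m\le M$.

\textit{Proof:} By Lemma~1 it is enough to check that $A_p(z)+A_q(z)=0$ for every admissible pair. For type (a) this is the definition of $A_{2k+1}(z)$. For type (b), write $p=2k+1$ and $q=2k'+1$. Then $s_k\neq s_{k'}$, so \eqref{eq:cross} gives $A_p(z)=-A_q(z)$. $\square$

\textit{Remark 3:} When the hypotheses of both theorems hold, \eqref{eq:Gmat} gives
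\begin{equation}
\mathbf{G}(z,\theta)=L\Bigl(\sum_{n=0}^{N-1}e^{jn\theta}\Bigr)\mathbf{I}+O(\theta^{M+1}).
\end{equation}
Both hold for the construction of \cite{PCMH}, which starts from any Golay pair $(x,y)$ and takes $(x_{2k},x_{2k+1})$ to be $(x,y)$ if $s_k=0$ and $(-\widetilde{y},\widetilde{x})$ if $s_k=1$. Indeed, the pairs of type (b) then consist of $y$ and $\widetilde{x}$, which are complementary, and the products in \eqref{eq:cross} are $X(z)\Yt(z)$ and $-X(z)\Yt(z)$, respectively.

\section{Numerical Example}

Let $M=2$, $x=(1,1)$, and $y=(1,-1)$. With $u=z+z^{-1}$ we have $\|X(z)\|^2=2+u$ and $\|Y(z)\|^2=2-u$. Evaluating \eqref{eq:C} directly for the PTM train and for the alternating train gives
\begin{equation*}
\begin{array}{c|c|c|c}
\text{pulse train} & C_1(z) & C_2(z) & C_3(z)\\ \hline
x,y,y,x,y,x,x,y & 56 & 280 & 1568-48u\\
x,y,x,y,x,y,x,y & 56-4u & 280-28u & 1568-208u
\end{array}
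\end{equation*}
In the first row, $56$ and $280$ are the totals of $14$ and $70$ Golay pairs, each worth $2L=4$. The sidelobe $-48u$ comes from the $3!\cdot2^3=48$ unpaired copies of $x_7=y$ predicted by \eqref{eq:sharp}.

\section{Conclusions}

We have proved both Doppler resilience theorems of \cite{PCMH}, under their original hypotheses, from one pairing lemma. Up to order $M$, each Taylor coefficient of the composite ambiguity function is a sum of the given Golay pairs. The two kinds of pairs in the hypothesis match the two kinds of terms in the binary expansion of $n^m$: those that omit the units digit, and those that contain it and so involve only odd-numbered pulses.

\end{document}
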